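\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]
\newtheorem{question}{Question}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}

\title{The Costa--Cover conjecture at large distances and the convex hull of a sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

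\begin{document}
\maketitle

\begin{abstract}
The parallel volume of a compact set $A\subseteq\R^n$ with respect to a convex body $B$ is the function
\begin{equation*}
t\mapsto |A+tB|,\qquad t\geq0.
\end{equation*}
Costa and Cover conjectured in 1984 that its $n$-th root is concave when $B$ is the Euclidean ball. In 2014 Fradelizi and Marsiglietti disproved this for $n\geq2$, and conjectured that concavity holds for all large $t$, whatever $A$ and $B$ are. We prove their conjecture in every dimension. For the Euclidean ball we show that $t\geq C_n\diam(A)$ is enough. The proof rests on a decomposition of the convex hull of a sumset. A polyhedral form of the decomposition also gives $|A+B+C|+|\conv(A)|\geq|A+B|+|A+C|$ for all compact sets, which settles a conjecture of Fradelizi, Madiman and Zvavitch.
\end{abstract}

\section{Introduction}

Write $|A|$ for the volume of a compact set $A\subseteq\R^n$ and $B_2^n$ for the Euclidean unit ball. Costa and Cover \cite{costa_cover} conjectured that
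\begin{equation*}
t\mapsto|A+tB_2^n|^{1/n}
\end{equation*}
is concave on $[0,\infty)$. For convex $A$ this is a consequence of the Brunn--Minkowski inequality. The statement is also the geometric counterpart of Costa's theorem \cite{costa} that entropy power is concave along the heat flow, a theorem which needs no convexity assumption. Nevertheless the conjecture is false, although parts of it survive.

\begin{theorem}[Fradelizi and Marsiglietti \cite{fm}]\label{fm_theorem}
The Costa--Cover conjecture holds in $\R$ and for connected sets in $\R^2$, but it fails in every dimension $n\geq2$. If $s\mapsto|B_2^n+sA|$ is twice differentiable near $0$, with second derivative continuous at $0$, then $|A+tB_2^n|^{1/n}$ is concave for large $t$. In particular this holds when $A$ is finite.
\end{theorem}

The same authors noted that the differentiability hypothesis can fail, and that the conditional statement extends to certain smooth bodies in place of the ball. They conjectured \cite[Section 3.3]{fm} that for every compact set $A$ and every convex body $B$, the function $|A+tB|^{1/n}$ is concave on some half-line $[t_0,\infty)$. For general compact sets they obtained this when $n=1$, and when $n=2$ and $B$ is an ellipse. The difference $|\conv(A)+tB|-|A+tB|$ has been estimated for large $t$ by Kampf \cite{kampf} and by Kampf and Kiderlen \cite{kampf_kiderlen}, but bounds on its size do not control its second derivative. To our knowledge the conjecture has remained open even for the ball in $\R^3$. Our main result proves it in full.

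\begin{theorem}\label{main_theorem}
Let $A$ be a compact set and $B$ a convex body in $\R^n$. Then there exists $t_0$ such that $t\mapsto|A+tB|^{1/n}$ is concave on $[t_0,\infty)$.
\end{theorem}

No smoothness or symmetry is required of $B$. In the original Euclidean setting the threshold can be taken independent of the shape of $A$.

\begin{theorem}\label{ball_theorem}
For each $n$ there is a constant $C_n$ such that, for every compact set $A\subseteq\R^n$, the function $t\mapsto|A+tB_2^n|^{1/n}$ is concave on $[C_n\diam(A),\infty)$.
\end{theorem}

One step of our proof resembles the decomposition in Meyer's proof of the planar Dyn--Farkhi conjecture \cite[Lemma 3.6]{meyer}. Meyer moves along a segment to the boundary of a convex hull, and uses the boundary point to split a given point of $\conv(A+B)$ into two summands. This covers $\conv(A+B)$ by translates of $\conv(A)$, translates of $\conv(B)$, and parallelograms. In Lemma \ref{splitting_lemma} we make a boundary splitting of this kind for a smooth body containing $\conv(B+sA)$, in any dimension, and regard the second summand as a vector field. The field bounds the second derivative of the volume of the non-convex set $B+sA$ by a mixed volume and an error term. Fields built from the tangent cones of $B$ then handle the cases in which this bound is not strong enough.

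A polyhedral form of the decomposition answers a second question. Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{fmmz} proved the following inequality for convex sets in $\R^n$ and for compact sets in $\R$.

\begin{theorem}\label{supermodular_theorem}
Let $A$, $B$ and $C$ be compact sets in $\R^n$. Then
\begin{equation*}
|A+B+C|+|\conv(A)|\geq|A+B|+|A+C|.
\end{equation*}
\end{theorem}

Fradelizi, Madiman and Zvavitch \cite[Section 3.3]{fmz} recorded the case $n\geq2$ as open. They conjectured the inequality when $A$ is a convex body, and proved it when in addition $B$ is a zonoid.

Section \ref{notation_section} fixes notation, lists the classical results that we use, and gives two examples. Theorem \ref{main_theorem} is proved in Section \ref{main_section}, and Theorems \ref{ball_theorem} and \ref{supermodular_theorem} in Section \ref{further_section}. Section \ref{open_section} contains two questions about the threshold $t_0$.

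\section{Notation and examples}\label{notation_section}

Compact sets are assumed to be nonempty. All three theorems are known when $n=1$, so we take $n\geq2$.

\begin{enumerate}
\item \textbf{Convex bodies.} A \textit{convex body} is a compact convex set with nonempty interior. We call it \textit{smooth} if its boundary is $C^\infty$ with positive Gauss curvature. The support function of $B$ is $h_B$, and its cone of outer normal vectors at $b\in\partial B$ is $N(B,b)$. At $\Ha^{n-1}$-almost every $b\in\partial B$ there is a unique outer unit normal $\nu(b)$; such points are \textit{regular}. Here $\Ha^m$ is the $m$-dimensional Hausdorff outer measure. If $0\in\inter(B)$, then $\rho_B$ is the radial function of $B$, and the \textit{gauge} of $B$ is the convex function $x\mapsto\min\{t\geq0:x\in tB\}$.

\item \textbf{Parallel volume.} Except in the proof of Theorem \ref{supermodular_theorem}, $B$ is a convex body with $0\in\inter(B)$, and
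\begin{equation*}
K:=\conv(A),\qquad\Omega_s:=B+sA,\qquad W(s)=W_A(s):=|\Omega_s|.
\end{equation*}
Since $|A+tB|^{1/n}=tW(1/t)^{1/n}$, concavity of this function on $[t_0,\infty)$ is equivalent to concavity of $W^{1/n}$ on $(0,1/t_0]$. For general $A$ we take derivatives of $W$ in the sense of distributions. If $W$ is locally Lipschitz and $W''$ is a measure, then $W^{1/n}$ is concave exactly when
\begin{equation}\label{criterion}
nWW''\leq(n-1)(W')^2.
\end{equation}
The upper and lower right Dini derivatives are $D^+$ and $D_+$. A continuous function with $D_+f\geq0$ throughout an interval is nondecreasing there.

\item \textbf{Admissible parameters.} We call $s\geq0$ \textit{admissible} if $-sA\subseteq\inter(B)$. Then $\Omega_s$ is star-shaped about $0$, with radial function $\rho(s,\theta)=\max_{a\in A}\rho_{B+sa}(\theta)$. The function $\rho_{B+v}(\theta)$ is locally Lipschitz in $(v,\theta)\in(-\inter(B))\times\Sph$. Hence on admissible parameters $W$ is locally Lipschitz, and $W_{A_k}\to W_A$ locally uniformly whenever $A_k\to A$ in the Hausdorff metric. On a Lipschitz radial graph $x=\rho(\theta)\theta$ with outer unit normal $\nu$ we have
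\begin{equation}\label{polar}
\ip{x}{\nu}\,d\Ha^{n-1}(x)=\rho^n\,d\theta.
\end{equation}

\item \textbf{Generic sets.} A finite set $A$ is \textit{generic} if, for all distinct $a,a'\in A$, we have $\ip{a-a'}{\nu(b)}\neq0$ for almost every $b\in\partial B$. By Fubini's theorem almost every finite configuration is generic. So a compact subset of a convex body $L$ is a Hausdorff limit of generic subsets of $\inter(L)$. When $B=B_2^n$, every finite set is generic.

\item \textbf{Mixed volumes.} We follow \cite{schneider_book} for mixed volumes and area measures, and set $V_j:=V(K[j],B[n-j])$. Minkowski's quadratic inequality says that $V_1^2\geq V_0V_2$. If equality holds and $n\geq3$, then there are $\lambda\geq0$ and $v\in\R^n$ such that $K$ and $\lambda B+v$ have the same support function at all $1$-extreme normal vectors of $B$ (defined below). This is due to Bol; we use the form in \cite[Theorem 2.2]{svh}. The normals at regular points are $1$-extreme. They carry the surface area measure of $B$, and $B$ is the intersection of the corresponding half-spaces. Consequently
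\begin{equation}\label{bol}
V_1^2=V_0V_2\quad\Longrightarrow\quad K\subseteq\lambda B+v\ \text{ and }\ V_1=\lambda V_0\quad\text{for some }\lambda\geq0,\ v\in\R^n.
\end{equation}
For $n=2$, (\ref{bol}) follows from the equality case of Minkowski's first inequality.

\item \textbf{Singular points.} A nonzero vector is an \textit{$r$-extreme} normal vector of $B$ if it is not a sum of $r+2$ linearly independent normal vectors at one boundary point. The support of the area measure $S_m(B,\cdot)$ is the closure of the set of $(n-1-m)$-extreme unit normal vectors \cite[Theorem 4.5.3]{schneider_book}. The set of $b\in\partial B$ with $\dim N(B,b)\geq j$ has $\sigma$-finite $\Ha^{n-j}$ measure \cite[Theorem 2.2.5]{schneider_book}. Likewise, for a convex function $g$ on $\R^n$ with subdifferential $\partial g$, the set $\Sigma_j:=\{x:\dim\partial g(x)\geq j\}$ has $\sigma$-finite $\Ha^{n-j}$ measure \cite{aac}.

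\item \textbf{Hessians.} The gradient of a convex function $g$ on $\R^n$ has locally bounded variation, and $D^2g$ is a positive semidefinite matrix-valued measure. On any Borel set of $\sigma$-finite $\Ha^{n-1}$ measure, $D^2g$ agrees with its jump part
\begin{equation}\label{jump}
(\nabla g^+-\nabla g^-)\otimes\nu_J\;\Ha^{n-1}|_J,
\end{equation}
where $J$ is the jump set of $\nabla g$ and $\nu_J$ is its normal \cite[Section 3.9]{afp}. The one-sided limits $\nabla g^\pm(x)$ lie in $\partial g(x)$, because $\partial g$ has a closed graph.
\end{enumerate}

The first example shows that $W$ need not agree to second order with the volume of the convex hull. Only a one-sided comparison is possible.

\begin{example}
Let $B=[-1,1]^2$ and $A=\{(1,1),(-1,-1)\}$. For $0\leq s\leq1$ we have $W(s)=4+8s-4s^2$, whereas $|B+sK|=4+8s$.
\end{example}

The second example shows that information of second order cannot always decide concavity.

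\begin{example}\label{cube_example}
Let $B=[-1,1]^3$ and let $A$ consist of the midpoints of its twelve edges. For $0\leq s\leq1$, the set $\Omega_s$ is $(1+s)B$ with a cube of side $s$ removed at each vertex. Thus $W(s)=8(1+s)^3-8s^3$, and (\ref{criterion}) is an equality at $s=0$. Here $V_0=V_1=V_2$, and the sign of $(W^{1/3})''$ is determined by the small holes at the vertices.
\end{example}

\section{Proof of Theorem \ref{main_theorem}}\label{main_section}

The argument has three steps.
\begin{enumerate}
\item For generic $A$, the part of each translate of $\partial B$ that lies on $\partial\Omega_s$ grows with $s$. This allows us to bound second derivatives of $W$ by testing against vector fields (Lemmas \ref{first_variation} and \ref{test_lemma}).
\item Testing against a splitting of the convex hull gives $W''\leq n(n-1)V_2+o(1)$ as $s\to0$. This proves the theorem when $V_1^2>V_0V_2$ (Lemmas \ref{splitting_lemma}--\ref{strict_lemma}).
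\item When $V_1^2=V_0V_2$, we find many holes like those in Example \ref{cube_example} and place a test field on each of them (Lemmas \ref{holes_lemma} and \ref{growth_lemma}).
\end{enumerate}

For a generic set $A$ and $a\in A$, put
\begin{equation*}
E_a(s):=\{b\in\partial B:\ b+sa\notin B+sa'\text{ for all }a'\in A\setminus\{a\}\}.
\end{equation*}
We abbreviate $\sum_{a\in A}\int_{E_a(s)}(\cdots)\,d\Ha^{n-1}(b)$ by $\int_{\partial\Omega_s}(\cdots)$, and in such integrals we write $x=b+sa$ and $\nu=\nu(b)$. The next lemma justifies this notation. Its ingredients are classical: compare the inequality of Kneser and Stach\'o \cite{stacho} and Csik\'os's formula for moving balls \cite{csikos}.

\begin{lemma}\label{first_variation}
Let $A$ be generic, and let $s>0$ range over admissible parameters. The sets $E_a(s)$ increase with $s$, and their measures are continuous in $s$. Up to null sets, $\partial\Omega_s$ is the disjoint union of the sets $E_a(s)+sa$, and its outer normal at $b+sa$ is $\nu(b)$. For every continuous $f$,
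\begin{equation}\label{transport}
\frac{d}{ds}\int_{\Omega_s}f=\int_{\partial\Omega_s}f(x)\ip{a}{\nu}.
\end{equation}
In particular $W$ is continuously differentiable, with
\begin{equation}\label{basic_identities}
W'=\int_{\partial\Omega_s}\ip{a}{\nu},\qquad nW-sW'=\int_{\partial\Omega_s}\ip{b}{\nu}.
\end{equation}
\end{lemma}

\begin{proof}
If $b$ and $b+r(a-a')$ belong to $B$ and $s<r$, then so does $b+s(a-a')$. Hence $E_a(s)\subseteq E_a(r)$.

Let $a\neq a'$. The Lipschitz functions $\rho_{B+sa}$ and $\rho_{B+sa'}$ have equal gradients almost everywhere on the set where they agree. So at almost every common boundary point $x$, the bodies $B+sa$ and $B+sa'$ have a common unique normal $\nu$. Then
\begin{equation*}
h_B(\nu)+s\ip{a}{\nu}=\ip{x}{\nu}=h_B(\nu)+s\ip{a'}{\nu}.
\end{equation*}
As $A$ is generic, the two boundaries meet in a null set. This gives the description of $\partial\Omega_s$, and shows that $\bigcap_{r>s}E_a(r)\setminus E_a(s)$ is null. Also $\bigcup_{r<s}E_a(r)=E_a(s)$, since $B$ is closed. Continuity follows.

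For almost every $\theta$, the maximum defining $\rho(s,\theta)$ is attained at a single $a$, and $b=\rho(s,\theta)\theta-sa$ is regular. The gauge $g$ of $B$ is differentiable at $b$, so the equation $g(\rho\theta-sa)=1$ yields
\begin{equation}\label{radial_derivative}
\partial_s\rho_{B+sa}(\theta)=\ip{a}{\nu}/\ip{\theta}{\nu}.
\end{equation}
Now (\ref{transport}) follows from polar coordinates, dominated convergence and (\ref{polar}). Taking $f=1$ gives the first identity in (\ref{basic_identities}). The second follows from $nW=\int_{\partial\Omega_s}\ip{x}{\nu}$.
\end{proof}

For a $C^1$ vector field $X$ on $\R^n$ define
\begin{equation*}
Q_s(X):=\int_{\partial\Omega_s}\Big(\dv X(x)\,\ip{a}{\nu}-\ip{DX(x)a}{\nu}\Big).
\end{equation*}

\begin{lemma}\label{test_lemma}
Let $A$ be generic and let $s>0$ be admissible. Let $\phi$ be a bounded Borel function on $A\times\partial B$, and set $I(r):=\int_{\partial\Omega_r}\phi(a,b)$. Suppose that a $C^1$ vector field $X$ satisfies
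\begin{equation*}
\phi(a,b)\geq\ip{X(b+sa)}{\nu(b)}
\end{equation*}
for all $a\in A$ and all regular $b\in\partial B$. Then $D_+I(s)\geq Q_s(X)$. If the opposite inequality is assumed, then $D^+I(s)\leq Q_s(X)$.
\end{lemma}

\begin{proof}
Keep $s$ fixed and put $\Phi(r):=\sum_a\int_{E_a(r)}\ip{X(b+sa)}{\nu}$. Since the sets $E_a(r)$ increase, $I(r)-I(s)\geq\Phi(r)-\Phi(s)$ for $r>s$. Uniformly in $a$ and $b$,
\begin{equation*}
X(b+sa)=X(b+ra)-(r-s)DX(b+sa)a+o(r-s).
\end{equation*}
By the divergence theorem,
\begin{equation*}
\Phi(r)=\int_{\Omega_r}\dv X-(r-s)\sum_a\int_{E_a(r)}\ip{DX(b+sa)a}{\nu}+o(r-s).
\end{equation*}
Lemma \ref{first_variation} now gives $\Phi'(s)=Q_s(X)$. For the last assertion change the signs of $\phi$ and $X$.
\end{proof}

Only the values of $X$ near $\partial B+sA$ matter here, so the lemma also applies to fields that are singular at the origin. We next construct the splitting. Related maps, made from gradients of convex functions, were used for sums of convex bodies by Alesker, Dar and Milman \cite{adm}.

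\begin{lemma}\label{splitting_lemma}
Let $B'\subseteq B$ and $L$ be smooth convex bodies with $0$ in their interiors, and let $s>0$ satisfy $-sL\subseteq B$. Let $g$ be the gauge of $M:=B'+sL$, and define
\begin{equation*}
X(x):=\nabla h_L(\nabla g(x)),\qquad x\neq0.
\end{equation*}
Then the following hold.
\begin{enumerate}
\item[(i)] For every $x\in M\setminus\{0\}$ we have $x-sX(x)\in B$.
\item[(ii)] We have $DX=H\,D^2g$, where $H:=D^2h_L(\nabla g)$. Moreover $\dv X\geq0$, and the range of $DX$ is orthogonal to $\nabla g$.
\item[(iii)] We have $\displaystyle\int_{\Sph}\rho_M^{n-1}\,h_L(\nabla g)\dv X\,d\theta=n(n-1)V(L,L,M[n-2])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $X$ is constant on rays from the origin. Write $x=\tau\hat x$ with $\hat x\in\partial M$ and $0<\tau\leq1$. If $u$ is the normal of $M$ at $\hat x$, then $\hat x=\nabla h_{B'}(u)+s\nabla h_L(u)$ and $X(x)=\nabla h_L(u)\in L$. Hence
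\begin{equation*}
x-sX(x)=\tau\nabla h_{B'}(u)+(1-\tau)(-sX(x))\in B,
\end{equation*}
which is (i). Part (ii) follows from the chain rule, because $H$ and $D^2g$ are positive semidefinite and $H\nabla g=0$.

On $\partial M$ we have $\nabla g=\nu/\ip{x}{\nu}$, and $\dv X$ is homogeneous of degree $-1$. By (\ref{polar}), the integral in (iii) equals $\int_{\partial M}h_L(\nu)\dv X\,d\Ha^{n-1}$. Let $R_L$ and $R_M$ be the restrictions of $D^2h_L(u)$ and $D^2h_M(u)$ to $u^\perp$. Differentiating $X(\nabla h_M(u))=\nabla h_L(u)$ and using (ii), we find $\dv X=\tr(R_LR_M^{-1})$ at the point $\nabla h_M(u)$. So the integral is
\begin{equation*}
\int_{\Sph}h_L\tr(R_LR_M^{-1})\det R_M\,du=\frac{d}{d\eps}\Big|_{\eps=0}\int_{\Sph}h_L\det(R_M+\eps R_L)\,du.
\end{equation*}
For $\eps\geq0$ the last integral is $nV(L,(M+\eps L)[n-1])$, and (iii) follows.
\end{proof}

If $B$ has ridges, the normals of $\Omega_s$ and $M$ may be far apart exactly where $DX$ is large. The resulting error is controlled by the next lemma. For a unit vector $e$, let $|e\wedge w|$ denote the distance from $w$ to the line $\R e$.

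\begin{lemma}\label{rank_one_lemma}
Let $M_k\to B$ be smooth convex bodies with $0$ in their interiors, and let $g_k$ and $g$ be the gauges of $M_k$ and $B$. Let $D^2g_k=\sum_{i=1}^n\mu_{k,i}\,e_{k,i}\otimes e_{k,i}$ be a Borel spectral decomposition. Let $w_k:\Sph\to\R^n$ be uniformly bounded Borel maps. Assume that whenever $\theta_k\to\theta$ and $w_k(\theta_k)\to w$ along a subsequence, we have $w\in\partial g(\theta)-\partial g(\theta)$. Then
\begin{equation*}
\int_{\Sph}\sum_i\mu_{k,i}\,|e_{k,i}\wedge w_k|\,d\theta\longrightarrow0.
\end{equation*}
\end{lemma}

\begin{proof}
Extend $w_k$ and $e_{k,i}$ from the sphere with homogeneity $0$, and $\mu_{k,i}$ with homogeneity $-1$. Fix a nonzero continuous radial function $\varphi\geq0$ with compact support in $\R^n\setminus\{0\}$. Define positive measures $\Lambda_k$, supported in a fixed compact set of triples $(x,e,w)$, by
\begin{equation*}
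\int f\,d\Lambda_k:=\int_{\R^n}\varphi(x)\sum_i\mu_{k,i}(x)\,f\big(x,e_{k,i}(x),w_k(x)\big)\,dx.
\end{equation*}
The convex functions $g_k$ converge locally uniformly to $g$, so $D^2g_k\to D^2g$ weakly as measures. Thus the masses of the $\Lambda_k$ are bounded. It is enough to show that $|e\wedge w|=0$ almost everywhere for each weak subsequential limit $\Lambda$.

By assumption, $w\in\partial g(x)-\partial g(x)$ on the support of $\Lambda$. Also
\begin{equation}\label{moment}
\int\ip{P(x)e}{e}\,d\Lambda=\int\varphi\,\tr(P\,dD^2g)
\end{equation}
for continuous matrix-valued functions $P$, and hence for bounded Borel ones.

If $x\notin\Sigma_1$, then $w=0$. The set $\Sigma_2$ is $\Ha^{n-1}$-null, so by (\ref{jump}) and (\ref{moment}) the measure $\Lambda$ gives no mass to $\{x\in\Sigma_2\}$. For $x\in\Sigma_1\setminus\Sigma_2$, let $\ell(x)$ be the line through $0$ parallel to the segment $\partial g(x)$, and let $P(x)$ be the orthogonal projection onto $\ell(x)^\perp$. Put $P=0$ elsewhere. On $\Sigma_1\setminus\Sigma_2$ the measure $D^2g$ is given by (\ref{jump}), and $\nabla g^+-\nabla g^-\in\ell(x)$. So the right side of (\ref{moment}) vanishes. Therefore both $e$ and $w$ lie in $\ell(x)$ for $\Lambda$-almost every triple with $x\in\Sigma_1\setminus\Sigma_2$.
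\end{proof}

\begin{lemma}\label{semiconcavity_lemma}
Let $L$ be a smooth convex body with $0\in\inter(L)$, and let $\Gamma>n(n-1)V(L,L,B[n-2])$. Then there exists $s_0>0$ such that $W_A''\leq\Gamma$ on $(0,s_0)$ for every compact set $A\subseteq L$.
\end{lemma}

\begin{proof}
We only consider $s$ with $-sL\subseteq\inter(B)$. By approximation, it suffices to find $s_0$ such that $D^+W_A'(s)\leq\Gamma$ for all $0<s<s_0$ and all generic $A\subseteq\inter(L)$. If there is no such $s_0$, then there are $s_k\to0$ and generic sets $A_k\subseteq\inter(L)$ with $D^+W_{A_k}'(s_k)>\Gamma$.

Since $A_k$ has positive distance from $\partial L$, we can choose smooth bodies $B_k\subseteq B$ with $0\in\inter(B_k)$, $B_k\to B$ and
\begin{equation*}
B+s_kA_k\subseteq M_k:=B_k+s_kL.
\end{equation*}
Let $g_k$, $X_k$ and $H_k$ be given by Lemma \ref{splitting_lemma}. For $a\in A_k$ and regular $b\in\partial B$, part (i) of that lemma says that $b+s_ka-s_kX_k(b+s_ka)\in B$. Taking the inner product with $\nu(b)$ gives
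\begin{equation*}
\ip{a}{\nu(b)}\leq\ip{X_k(b+s_ka)}{\nu(b)}.
\end{equation*}
By (\ref{basic_identities}) and Lemma \ref{test_lemma}, $\Gamma<Q_{s_k}(X_k)$.

Parametrize the boundary of $B+s_kA_k$ by $x=\rho_k(\theta)\theta$. For almost every $\theta$ this determines $a$, $b$ and $\nu$, and we define $w_k(\theta)$ by
\begin{equation*}
\frac{\nu}{\ip{x}{\nu}}=\nabla g_k(\theta)+w_k(\theta).
\end{equation*}
Put $w_k=0$ on the remaining null set. These maps are uniformly bounded for large $k$. Let $g$ be the gauge of $B$, and let $\theta_k\to\theta$. Every limit of $\nabla g_k(\theta_k)$ lies in $\partial g(\theta)$. The corresponding points $b$ tend to $\rho_B(\theta)\theta$, so every limit of $\nu/\ip{x}{\nu}$ has the form $u/h_B(u)$ with $u$ normal to $B$ at that point. Such a vector also lies in $\partial g(\theta)$. Hence Lemma \ref{rank_one_lemma} applies to $w_k$.

By (\ref{polar}), homogeneity and Lemma \ref{splitting_lemma}(ii),
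\begin{equation*}
Q_{s_k}(X_k)=\int_{\Sph}\rho_k^{n-1}\ip{a}{\nabla g_k}\dv X_k\,d\theta+\int_{\Sph}\rho_k^{n-1}\Big(\ip{a}{w_k}\dv X_k-\ip{DX_k\,a}{w_k}\Big)d\theta.
\end{equation*}
In the first integral we have $\dv X_k\geq0$, $\ip{a}{\nabla g_k}\leq h_L(\nabla g_k)$, $h_L\geq0$ and $\rho_k\leq\rho_{M_k}$. By Lemma \ref{splitting_lemma}(iii) this integral is at most $n(n-1)V(L,L,M_k[n-2])$. In the second integral, the expression in parentheses equals
\begin{equation*}
\sum_i\mu_{k,i}\Big(\ip{H_ke_{k,i}}{e_{k,i}}\ip{a}{w_k}-\ip{a}{e_{k,i}}\ip{H_ke_{k,i}}{w_k}\Big).
\end{equation*}
The coefficient of $\mu_{k,i}$ is linear in $w_k$ and vanishes when $w_k=e_{k,i}$. The matrices $H_k$ are uniformly bounded, because $|\nabla g_k|$ is bounded away from zero. So the coefficient is at most $C|e_{k,i}\wedge w_k|$ in absolute value, and the second integral tends to $0$ by Lemma \ref{rank_one_lemma}. Letting $k\to\infty$ gives $\Gamma\leq n(n-1)V(L,L,B[n-2])$, a contradiction.
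\end{proof}

With this bound in hand, we can use the strict Minkowski inequality as Fradelizi and Marsiglietti did for Theorem \ref{fm_theorem}.

\begin{lemma}\label{strict_lemma}
If $V_1^2>V_0V_2$, then $W^{1/n}$ is concave on some interval $(0,s_0)$.
\end{lemma}

\begin{proof}
Translate $A$ so that $0\in A$. Choose a smooth body $L$ containing $K$ in its interior, and a number $\Gamma$, such that
\begin{equation*}
n(n-1)V(L,L,B[n-2])<\Gamma<n(n-1)V_1^2/V_0.
\end{equation*}
By Lemma \ref{semiconcavity_lemma}, $W(s)-\Gamma s^2/2$ is concave near $0$. Hence the one-sided derivatives of $W$ at $s$ tend to its right derivative $W'(0)$ as $s\to0$. Formula (\ref{radial_derivative}) is valid at $s=0$ for every $a\in A$ whenever $\rho_B(\theta)\theta$ is regular. For such $\theta$ the lower right derivative of $\rho(\cdot,\theta)$ at $0$ is therefore at least $h_K(\nu)/\ip{\theta}{\nu}$. The difference quotients are uniformly bounded, so Fatou's lemma gives
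\begin{equation*}
W'(0)\geq\int_{\partial B}h_K(\nu)\,d\Ha^{n-1}=nV_1.
\end{equation*}
Thus $nW(0)\Gamma<(n-1)W'(0)^2$, and (\ref{criterion}) holds near $0$.
\end{proof}

We turn to the equality case. For $x_0\in\partial B$, the \textit{tangent cone} $T$ is the closure of $\bigcup_{s>0}(B-x_0)/s$. It is the polar cone of $N(B,x_0)$. If $F$ is the linear span of $N(B,x_0)$, then $T=T_0\times F^\perp$, where $T_0$ is a pointed closed convex cone with nonempty interior in $F$. We write $\Pi$ for the orthogonal projection onto $F$.

\begin{lemma}\label{holes_lemma}
Suppose that $A\subseteq B$, $V_1=V_0$ and $K\neq B$. Then there exist $q\in\{2,\dots,n\}$ and a set $\Xi\subseteq\partial B$ with $\Ha^{n-q}(\Xi)>0$ such that:
\begin{enumerate}
\item[(i)] $V_0=V_1=\dots=V_{q-1}$;
\item[(ii)] at every $x_0\in\Xi$ we have $\dim F=q$ and $T\setminus(T+A-x_0)=H_0\times F^\perp$, where $H_0\subseteq F$ is bounded and $\Ha^q(H_0)>0$.
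\end{enumerate}
\end{lemma}

\begin{proof}
The set $U:=\{u\in\Sph:h_K(u)<h_B(u)\}$ is open and nonempty, so $S_0(B,U)>0$. Since $V_1=V_0$, we have $S_{n-1}(B,U)=0$. Let $m\leq n-2$ be the largest index with $S_m(B,U)>0$, and set $q:=n-m$.

Let $m<j\leq n-1$. A smooth body $M$ is a Minkowski summand of some ball, so the mixed area measure $S(B[j],M[n-1-j],\cdot)$ is at most a multiple of $S_j(B,\cdot)$. The integral of $h_B-h_K$ against it is therefore zero. Letting $M\to K$ gives $V_{n-1-j}=V_{n-j}$. This proves (i).

Let $\Xi'$ be the set of boundary points of $B$ that have a normal in $U$. By the projection formula of Kubota, the positive number $\int(h_B-h_K)\,dS_m(B,\cdot)$ is a constant multiple of the average, over $(m+1)$-dimensional subspaces $\Theta$, of the integral of $h_B-h_K$ against the surface area measure of the projection $B|\Theta$ in $\Theta$. So for some $\Theta$, the relative boundary points of $B|\Theta$ having a normal in $U\cap\Theta$ form a set of positive $\Ha^m$ measure. Each of them is the projection of a point of $\Xi'$, and hence $\Ha^m(\Xi')>0$. The points with $\dim N(B,x_0)\geq q+1$ form an $\Ha^m$-null set. We obtain $\Xi$ by removing them from $\Xi'$.

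Fix $x_0\in\Xi$ and any $u\in U\cap N(B,x_0)$. Since $U$ is open and $S_{m+1}(B,U)=0$, the vector $u$ is not $(q-2)$-extreme. Thus $u=u_1+\dots+u_q$, where the $u_i$ are linearly independent normal vectors at one boundary point. Then
\begin{equation*}
\sum_i\ip{x_0}{u_i}=h_B(u)=\sum_ih_B(u_i),
\end{equation*}
so every $u_i$ lies in $N(B,x_0)$. It follows that $\dim F=q$, and that $U$ meets $N(B,x_0)$ only in its relative interior.

Put $A_0:=\Pi(A-x_0)\subseteq T_0$, so that $H_0=T_0\setminus(T_0+A_0)$. For $u$ as above, $\ip{\cdot}{u}\leq h_K(u)-h_B(u)<0$ on $T_0+A_0$. Hence $H_0$ contains a neighborhood of $0$ in $T_0$ and has positive measure. Also $0\notin\conv(A_0)$, so the convex cone generated by $A_0$ is closed.

Every exposed ray of $T_0$ has the form $T_0\cap v^\perp$ for a unit vector $v$ in the relative boundary of $N(B,x_0)$. Since $v\notin U$, we have $h_K(v)=\ip{x_0}{v}$, and the ray contains a point of $A_0$. By Straszewicz's theorem, applied to a compact base of $T_0$, the set $A_0$ generates $T_0$. By Carath\'eodory's theorem each $y\in T_0$ can be written as $\sum_{i=1}^q\lambda_i\alpha_i$ with $\lambda_i\geq0$ and $\alpha_i\in A_0$. If $|y|>q\diam(B)$, then some $\lambda_i\geq1$, and so $y\in T_0+A_0$. Therefore $H_0$ is bounded.
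\end{proof}

\begin{lemma}\label{growth_lemma}
Under the hypotheses of Lemma \ref{holes_lemma}, set $G:=nW-(1+s)W'$. There exist $c,\delta>0$ such that $G\geq0$ and $G'\geq cs^{q-2}$ on $(0,\delta)$.
\end{lemma}

\begin{proof}
We prove the two inequalities, with the same $c$ and $\delta$, for all generic sets $A'\subseteq B$ sufficiently close to $A$. They then pass to the limit as inequalities between distributions. In this proof $\Omega_s$, $Q_s$ and $G$ refer to $A'$, and $s$ is so small that $-sB\subseteq\inter(B)$. By (\ref{basic_identities}),
\begin{equation}\label{G_formula}
G(s)=\int_{\partial\Omega_s}\ip{b-a}{\nu}.
\end{equation}
The integrand is nonnegative because $A'\subseteq B$. It remains to bound $D_+G$.

\begin{claim}
For each $x_0\in\Xi$ there is a positive integer $j$ with the following property. If $0<s<1/j$ and $A'\subseteq B$ is generic and within Hausdorff distance $1/j$ of $A$, then there is a smooth field $Y$, supported in the ball of radius $js$ about $x_0$, such that $Q_s(Y)\geq s^{n-2}/j$ and
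\begin{equation}\label{Y_condition}
\ip{Y(b+sa)}{\nu(b)}\leq\ip{b-a}{\nu(b)}\quad\text{for all }a\in A'\text{ and all regular }b\in\partial B.
\end{equation}
\end{claim}

\begin{proof}
Introduce new variables by
\begin{equation*}
x=(1+s)x_0+s\xi,\qquad b=x_0+s\beta,\qquad a=x_0+\alpha.
\end{equation*}
The relation $x=b+sa$ becomes $\xi=\beta+\alpha$, and $\Omega_s$ becomes $\widetilde\Omega:=(B-x_0)/s+A'-x_0$. Write $\xi=y+z$ with $y\in F$ and $z\in F^\perp$, and put $d:=\diam(B)$, so that $|\alpha|\leq d$.

Choose a smooth compactly supported function $\eta:F\to[0,1]$ equal to $1$ near the closure of $H_0$. Choose a smooth compactly supported $\chi:F^\perp\to[0,1]$ with $\int\chi>d\int|\nabla\chi|$; a large dilate of any bump function will do. (If $q=n$, take $\chi=1$ and read $\int\chi$ as $1$.) Set $\zeta(\xi):=\eta(y)\chi(z)$ and fix $e\in\inter(T)$. For a small $\eps>0$, to be chosen below, define
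\begin{equation*}
Y(x):=Z(\xi):=\zeta(\xi)(\eps e-y).
\end{equation*}

For $\xi$ in the support of $\zeta$, the points $z+\eps e$ form a compact subset of $\inter(T)$. So they lie in $(B-x_0)/s$ once $s$ is small, and then $\ip{z+\eps e}{\nu}\leq\ip{\beta}{\nu}$. Also $\ip{\beta}{\nu}\geq0$, since $x_0\in B$. Hence
\begin{equation*}
\ip{\eps e-y}{\nu}\leq\ip{\beta-\xi}{\nu}=-\ip{\alpha}{\nu}\leq\ip{s\beta-\alpha}{\nu}=\ip{b-a}{\nu}.
\end{equation*}
The right side is nonnegative and $0\leq\zeta\leq1$, so (\ref{Y_condition}) holds.

For a constant vector $v$, the field $(\dv Y)v-DY\,v$ has zero divergence. We may therefore replace $a$ by $\alpha$ in the integrand of $Q_s(Y)$, which gives
\begin{equation}\label{rescaled}
s^{2-n}Q_s(Y)=\int_{\partial\widetilde\Omega}\Big(\dv Z\,\ip{\alpha}{\nu}-\ip{DZ\,\alpha}{\nu}\Big)d\Ha^{n-1}.
\end{equation}
For small $s$, the quantity $\ip{x}{\nu}$ is bounded away from zero on $\partial\Omega_s$. By (\ref{polar}), the area of $\partial\widetilde\Omega$ in the support of $\zeta$ is bounded independently of $s$ and $A'$. So the term $\eps\zeta e$ of $Z$ contributes at most $C\eps$ in absolute value to (\ref{rescaled}), with $C$ independent of $\eps$, $s$ and $A'$. The term $-\zeta y$ contributes the integrand
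\begin{equation}\label{integrand}
-\big(q\zeta+\ip{\nabla\zeta}{y}\big)\ip{\alpha}{\nu}+\zeta\ip{\Pi\alpha}{\nu}+\ip{\nabla\zeta}{\alpha}\ip{y}{\nu}.
\end{equation}

Now let $s\to0$ and $A'\to A$, in any manner. On the support of $\zeta$ the vector $\beta$ is bounded, so $b\to x_0$ uniformly. Hence, uniformly, $\nu$ is within $o(1)$ of some unit vector $u\in N(B,x_0)\subseteq F$. From $\ip{\beta}{u}\leq0\leq\ip{\beta}{\nu}$ we get $\ip{\beta}{u}=o(1)$. Consequently each of $\ip{\alpha}{\nu}$, $\ip{\Pi\alpha}{\nu}$ and $\ip{y}{\nu}$ equals $\ip{\alpha}{u}+o(1)$, where $\ip{\alpha}{u}\leq0$. It follows that (\ref{integrand}) is at least $-\psi\ip{y}{\nu}-o(1)$, where
\begin{equation*}
\psi:=(q-1)\zeta+\ip{\nabla\zeta}{y}-d\,|\nabla\zeta|.
\end{equation*}
The function $\psi$ is Lipschitz with compact support, so the divergence theorem gives
\begin{equation}\label{almost_done}
s^{2-n}Q_s(Y)\geq-\int_{\widetilde\Omega}\dv(\psi y)\,d\xi-C\eps-o(1).
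\end{equation}

A point of $\inter(T)+A-x_0$ eventually lies in $\widetilde\Omega$, and a point outside the closed set $T+A-x_0$ eventually lies outside $\widetilde\Omega$. The remaining points meet each line parallel to $e$ at most once, so they form a null set. Moreover $\int_T\dv(\psi y)=0$, since the field $y$ is tangent to $\partial T$. By Lemma \ref{holes_lemma}(ii),
\begin{equation*}
-\int_{\widetilde\Omega}\dv(\psi y)\longrightarrow-\int_{T+A-x_0}\dv(\psi y)=\int_{H_0\times F^\perp}\dv(\psi y).
\end{equation*}
Near $H_0\times F^\perp$ we have $\psi=(q-1)\chi-d|\nabla\chi|$, which does not depend on $y$. So the limit is
\begin{equation*}
\gamma:=q\,\Ha^q(H_0)\int_{F^\perp}\big((q-1)\chi-d|\nabla\chi|\big),
\end{equation*}
and $\gamma>0$ because $q\geq2$. Fix $\eps$ with $C\eps<\gamma/2$. By (\ref{almost_done}), the claim holds for all large $j$.
\end{proof}

By countable subadditivity, one value of $j$ works for all points of a set $\Xi_j\subseteq\Xi$ with $\Ha^{n-q}(\Xi_j)>0$. This set has positive $(n-q)$-dimensional Hausdorff content. So a maximal $3js$-separated subset of $\Xi_j$ has at least $c's^{q-n}$ points, with $c'>0$ independent of $s$. The fields attached to these points have disjoint supports, and hence their sum still satisfies (\ref{Y_condition}). Applying Lemma \ref{test_lemma} to (\ref{G_formula}) and this sum gives
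\begin{equation*}
D_+G(s)\geq c's^{q-n}\cdot s^{n-2}/j=(c'/j)\,s^{q-2}
\end{equation*}
for all small $s$, uniformly in $A'$. Since $G$ is continuous, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
We must show that $W^{1/n}$ is concave near $0$. By Lemma \ref{strict_lemma} we may assume $V_1^2=V_0V_2$. Take $\lambda$ and $v$ from (\ref{bol}). If $\lambda=0$, then $A$ is a point and $W$ is constant. Otherwise replace $A$ by $(A-v)/\lambda$, so that $A\subseteq B$ and $V_1=V_0$.

Every point of $K$ is a convex combination of $n+1$ points of $A$, and one of the weights is at least $1/(n+1)$. This gives Schneider's inclusion $(n+1)K\subseteq nK+A$ \cite{schneider_index}. Hence, for $s\leq1/n$,
\begin{equation*}
(1-ns)B+(n+1)sK\subseteq\Omega_s\subseteq(1+s)B.
\end{equation*}
If $K=B$, then $W^{1/n}$ is affine on $[0,1/n]$. Suppose that $K\neq B$, and let $q$ be as in Lemma \ref{holes_lemma}. Expanding the volume of the left side and using $V_0=\dots=V_{q-1}$, we obtain
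\begin{equation*}
W(s)\geq(1+s)^nV_0-Cs^q.
\end{equation*}
The derivative of $W(s)/(1+s)^n$ is $-G(s)/(1+s)^{n+1}$. By Lemma \ref{growth_lemma}, $G$ agrees almost everywhere near $0$ with a nonnegative nondecreasing function. In particular $W''$ is a measure there, and for small $s$,
\begin{equation*}
\frac{sG(s)}{(1+2s)^{n+1}}\leq\int_0^{2s}\frac{G(r)}{(1+r)^{n+1}}\,dr=V_0-\frac{W(2s)}{(1+2s)^n}\leq C(2s)^q.
\end{equation*}
So $G\leq C's^{q-1}$. We also have $G'=(n-1)W'-(1+s)W''$, and $W'\leq nW$ because $G\geq0$. Therefore
\begin{equation*}
\begin{split}
(1+s)\big(nWW''-(n-1)(W')^2\big)&=(n-1)W'G-nWG'\\
&\leq nW\big((n-1)C's^{q-1}-cs^{q-2}\big).
\end{split}
\end{equation*}
The right side is negative for small $s$, which proves (\ref{criterion}).
\end{proof}

\section{Proofs of Theorems \ref{ball_theorem} and \ref{supermodular_theorem}}\label{further_section}

For the ball we can use the radial projection onto $\partial B$ as a test field. We combine it with an expansion for nearly spherical sets in the manner of Fuglede \cite{fuglede}.

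\begin{proof}[Proof of Theorem \ref{ball_theorem}]
Let $B=B_2^n$. Approximating $A$ by finite subsets, we may assume that $A$ is finite, and hence generic. Put $\sigma:=nW-sW'$. At $t=1/s$, the derivative of $|A+tB|^{1/n}$ is $\frac1n\sigma W^{1/n-1}$, so we must show that this quantity is nondecreasing in $s$. It suffices to prove
\begin{equation}\label{ball_goal}
nW\cdot\frac{sD_+\sigma}{n-1}-(nW-\sigma)\sigma\geq0
\end{equation}
whenever $\eps:=s\diam(A)$ is below a constant depending only on $n$. The implied constants below also depend only on $n$.

Fix $s$. Translating $A$ changes neither $W$ nor $\sigma$, so we may assume that $\Omega_s$ has its centroid at $0$. For every $a\in A$ we have $B+sa\subseteq\Omega_s\subseteq(1+\eps)B+sa$, and hence $|sa|=O(\eps)$. In particular $s$ is admissible. Let $\rho=e^f$ be the radial function of $\Omega_s$, and let $\nabla f$ be the spherical gradient. At $x=\rho\theta$ we have
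\begin{equation*}
\nu=x-sa,\qquad\kappa:=\ip{\theta}{\nu}=(1+|\nabla f|^2)^{-1/2}.
\end{equation*}
Thus $|f|+|\nabla f|=O(\eps)$.

By (\ref{basic_identities}), $\sigma=\int_{\partial\Omega_s}1$. Apply Lemma \ref{test_lemma} with $\phi=1$ and $X(x)=x/|x|$. Here $DX=(\mathrm{Id}-\theta\otimes\theta)/\rho$ and $sa=x-\nu$, so
\begin{equation*}
sD_+\sigma\geq\int_{\Sph}\left((n-1)\Big(\kappa-\frac1\rho\Big)+\frac{1-\kappa^2}{\rho}\right)\frac{\rho^{n-1}}{\kappa}\,d\theta.
\end{equation*}
Let $\omega$ be the area of $\Sph$, and let $I_j$ and $\mathcal E$ be the averages over $\Sph$ of $\rho^j$ and $|\nabla f|^2$. Then $nW=\omega I_n$ and
\begin{equation*}
\frac{\sigma}{\omega}=I_{n-1}+\frac{\mathcal E}{2}+O(\eps\mathcal E),\qquad\frac{sD_+\sigma}{(n-1)\omega}\geq I_{n-1}-I_{n-2}-\frac{\mathcal E}{2}+\frac{\mathcal E}{n-1}-O(\eps\mathcal E).
\end{equation*}
Since $I_j=1+O(\eps)$, the left side of (\ref{ball_goal}), divided by $\omega^2$, is at least
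\begin{equation}\label{ball_bound}
\frac{\mathcal E}{n-1}-(I_nI_{n-2}-I_{n-1}^2)-O(\eps\mathcal E).
\end{equation}
For independent uniform points $\theta,\theta'\in\Sph$, write $\rho=\rho(\theta)$ and $\rho'=\rho(\theta')$. Then
\begin{equation*}
I_nI_{n-2}-I_{n-1}^2=\tfrac12\,\mathbb E\big[(\rho\rho')^{n-2}(\rho-\rho')^2\big]=\frac{1+O(\eps)}{(n+1)^2}\operatorname{Var}(\rho^{n+1}).
\end{equation*}
The centroid condition says that $\rho^{n+1}$ is orthogonal to the spherical harmonics of degree one. The next eigenvalue of the spherical Laplacian is $2n$, so
\begin{equation*}
\operatorname{Var}(\rho^{n+1})\leq\frac{1}{2n}\mathbb E|\nabla\rho^{n+1}|^2=\frac{(n+1)^2}{2n}(1+O(\eps))\,\mathcal E.
\end{equation*}
Thus (\ref{ball_bound}) is at least $\big(\frac1{n-1}-\frac1{2n}-O(\eps)\big)\mathcal E$, which is nonnegative for small $\eps$.
\end{proof}

For Theorem \ref{supermodular_theorem} we replace Meyer's translates and parallelograms by the cells of a mixed subdivision. The construction in the next lemma is standard \cite{betke,huber_sturmfels}, and we include its proof. What matters for us is that it subdivides all the partial sums compatibly.

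\begin{lemma}\label{subdivision_lemma}
Let $P_1,P_2,P_3$ be $n$-dimensional polytopes in $\R^n$. Given $z_1,z_2,z_3\in\R^n$, let $F_i(y)$ be the face of $P_i$ on which $\ip{\cdot}{y-z_i}$ is maximal. For nonempty $I\subseteq\{1,2,3\}$, put
\begin{equation*}
F_I(y):=\sum_{i\in I}F_i(y),\qquad\mathcal Y_I:=\{y\in\R^n:\dim F_I(y)=n\}.
\end{equation*}
Then $\mathcal Y_I$ is finite. The polytopes $F_I(y)$, $y\in\mathcal Y_I$, have disjoint interiors and cover $\sum_{i\in I}P_i$ up to a null set. For almost every choice of $(z_1,z_2,z_3)$,
\begin{equation}\label{dimension_bound}
\dim F_1(y)+\dim F_2(y)+\dim F_3(y)\leq n\quad\text{for all }y\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
The set $F_I(y)$ is the subdifferential at $y$ of the convex function $h(y):=\sum_{i\in I}h_{P_i}(y-z_i)$. If $x\in\sum_{i\in I}P_i$, then $h-\ip{x}{\cdot}$ is polyhedral and bounded below. It attains its minimum at some $y$, and then $x\in F_I(y)$. If $y\neq y'$, then $\ip{x-x'}{y-y'}\geq0$ for all $x\in F_I(y)$ and $x'\in F_I(y')$, so a hyperplane separates these two polytopes. Only finitely many polytopes occur as $F_I(y)$, and the first assertions follow.

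Fix three faces whose dimensions add up to more than $n$. Let $L_i$ be their direction spaces and $\pi_i$ the orthogonal projections onto them. If these faces are the $F_i(y)$ for some $y$, then $\pi_iz_i=\pi_iy$ for each $i$. So $(\pi_1z_1,\pi_2z_2,\pi_3z_3)$ lies in a fixed proper subspace of $L_1\times L_2\times L_3$. This excludes a null set of choices for each of the finitely many triples of faces.
\end{proof}

Translating pieces of a partial sum by extreme points of the remaining summand is an idea that Gyarmati, Matolcsi and Ruzsa \cite{gmr} used on the line; see also \cite{fmmz,barthe_madiman}. The subdivision tells us which extreme point to use for each piece.

\begin{proof}[Proof of Theorem \ref{supermodular_theorem}]
Replace each set by the union of the closed dyadic cubes of side $2^{-k}$ that meet it. As $k\to\infty$, the four sets in the inequality decrease to the original ones. So we may assume that $P_1:=\conv(A)$, $P_2:=\conv(B)$ and $P_3:=\conv(C)$ are $n$-dimensional polytopes. Apply Lemma \ref{subdivision_lemma} with a choice satisfying (\ref{dimension_bound}), and for $y\in\mathcal Y_{123}$ put
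\begin{equation*}
m(y):=|(A+B+C)\cap F_{123}(y)|.
\end{equation*}
These numbers add up to $|A+B+C|$.

Let $y\in\mathcal Y_{12}\subseteq\mathcal Y_{123}$. By (\ref{dimension_bound}), $F_3(y)$ is a vertex of $P_3$, and hence a point of $C$. Translation by this point maps $(A+B)\cap F_{12}(y)$ into $(A+B+C)\cap F_{123}(y)$. Summing over $y$, and arguing in the same way for $A+C$, we get
\begin{equation*}
|A+B|\leq\sum_{y\in\mathcal Y_{12}}m(y),\qquad|A+C|\leq\sum_{y\in\mathcal Y_{13}}m(y).
\end{equation*}
If $y\in\mathcal Y_{12}\cap\mathcal Y_{13}$, then $F_2(y)$ and $F_3(y)$ are both points, so $F_1(y)=P_1$. This forces $y=z_1$, and $F_{123}(y)$ is then a translate of $P_1$. Thus the two sums share at most one term, and that term is at most $|P_1|$. Adding them gives $|A+B|+|A+C|\leq|A+B+C|+|\conv(A)|$.
\end{proof}

\section{Open questions}\label{open_section}

We have not tried to estimate the constant in Theorem \ref{ball_theorem}.

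\begin{question}
How does the smallest possible value of $C_n$ depend on $n$?
\end{question}

For a general body $B$, Lemmas \ref{semiconcavity_lemma} and \ref{growth_lemma} use limiting arguments and give no explicit value of $t_0$. An affine invariant version of Theorem \ref{ball_theorem} would read as follows.

\begin{question}
Is there a constant $t_n$ such that $|A+tB|^{1/n}$ is concave on $[t_n,\infty)$ for every convex body $B\subseteq\R^n$ and every compact set $A\subseteq B$?
\end{question}

The difficulty for our method lies in pairs for which $V_1^2-V_0V_2$ is positive but small. For these, Lemma \ref{strict_lemma} may give only a short interval, and the exact structure in Lemma \ref{holes_lemma} is not available.

\end{document}
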